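# The cohomological dimension of co-amenable normal subgroups of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leary and Saadetoğlu computed the cohomological dimension of Bestvina–Brady groups over fields and subrings of $\mathbb Q$. We give an exact formula, over every ring, for the cohomological dimension of every regular cover with amenable deck group of the Salvetti complex of any finitely generated Artin group. When the $K(\pi,1)$ conjecture holds, this is the dimension of the corresponding normal subgroup. In the right-angled case we show that trivial coefficients detect the dimension. We also determine the cohomology ring of every Bestvina–Brady group, with no acyclicity hypothesis.

## 1. Introduction

### Notation

Simplicial complexes contain the empty simplex, and $|\sigma|$ is the number of vertices of $\sigma$. Rings are unital and nonzero. For a simplicial complex $\Sigma$, an abelian group $M$ and a ring $R$, put

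$$c(\Sigma;M)=\sup\{m\ge 0:\widetilde H^{m-1}(\Sigma;M)\ne0\},\qquad c_R(\Sigma)=\sup_{M\text{ an }R\text{-module}}c(\Sigma;M),$$

where $\sup\emptyset=-\infty$. Thus $c_R(\operatorname{lk}\sigma)=0$ for a maximal simplex $\sigma$.

For a connected CW complex $X$, let $\operatorname{cd}_R X$ be the supremum of the $n$ such that $H^n(X;M)\neq0$ for some $R[\pi_1X]$-module $M$. Define $\operatorname{tcd}_R X$ in the same way using only modules with trivial action. If $X$ is aspherical, these are the usual invariants of $\pi_1X$. We write $\operatorname{cd}$ for $\operatorname{cd}_{\mathbb Z}$, and $X_N$ for the cover corresponding to $N\le\pi_1X$.

We work in two settings. In each, $G=\pi_1X$, and $G_\sigma\le G$ is the subgroup generated by the vertices of a simplex $\sigma\in L$.

* **Artin setting.** $(W,S)$ is a Coxeter system with $S$ finite. Its nerve $L$ consists of the $\sigma\subseteq S$ for which $W_\sigma$ is finite. The space $X$ is the Salvetti complex, which has one $|\sigma|$-cell for each $\sigma\in L$, and $G$ is the Artin group. The $K(\pi,1)$ conjecture says that $X$ is aspherical. It holds, for example, in the spherical, right-angled, FC, two-dimensional and affine cases [De, CD1, PaS].
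* **Toric setting.** $L$ is a simplicial complex with vertex set $V$, and $X=T_L$ is the union of the coordinate tori $(S^1)^\sigma$ for $\sigma\in L$. Then $G$ is a right-angled Artin group and $G_\sigma\cong\mathbb Z^{|\sigma|}$. The space $T_L$ is aspherical exactly when $L$ is flag [LS].

### Previous results

In the toric setting, let $H_L$ be the kernel of the map $G\to\mathbb Z$ sending each vertex to $1$, and let $\widetilde T_L$ be the corresponding cover. Leary and Saadetoğlu [LS, §7] proved that

$$\operatorname{cd}_RH_L=\operatorname{tcd}_RH_L=\max\{\dim L,\ c_R(L)\}\tag{1}$$

when $L$ is flag and $R$ is a field or a subring of $\mathbb Q$. They also computed the ring $H^*(\widetilde T_L;R)$ when $L$ is $R$-acyclic. The closest later results that I know are the following.

* Papadima and Suciu [PS] computed the homology over a field of all infinite cyclic covers of $T_L$, for finite $L$. They computed the cohomology ring in the range of degrees where the deck group acts trivially. Denham [Dn] described the homology of certain free abelian covers.
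* Davis and Okun [DO] computed cohomology with group ring coefficients for Artin groups and for Bestvina–Brady groups of acyclic complexes.
* Fisher [F] proved that, for a group of type $FP(R)$, vanishing of top-degree Novikov cohomology for $\pm\chi$ forces $\ker\chi$ to have smaller cohomological dimension. This criterion does not give the size of the drop for characters of higher rank.
* The commutator subgroup of a right-angled Artin group is accessible through right-angled buildings and Coxeter groups; see [Be, PP, LP]. I do not claim that case as new. For general Artin groups, Lopez de Gamiz Zearra and Martínez-Pérez [LM] showed that the commutator subgroup is free exactly when the group is coherent.

### New results

Write $Z(\cdot)$ for the centre and $\operatorname{rk}$ for torsion-free rank.

**Theorem A.** *In the Artin setting, let $\phi:G\to Q$ be a homomorphism to an amenable group, with kernel $N$. For every ring $R$,*

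$$\operatorname{cd}_RX_N=\max_{\sigma\in L}\Big\{|\sigma|-\operatorname{rk}\phi\big(Z(G_\sigma)\big)+c_R(\operatorname{lk}\sigma)\Big\}.\tag{2}$$

*If $G$ satisfies the $K(\pi,1)$ conjecture, this number is $\operatorname{cd}_RN$.*

**Theorem B.** *In the toric setting, let $L$ be finite-dimensional, but not necessarily finite or flag. Let $\phi:G\to Q$ be a homomorphism to an amenable group such that $\phi(V)$ is finite, and let $N=\ker\phi$. For every abelian group $M\neq0$,*

$$\max\{n:H^n(X_N;M)\neq0\}=\max_{\sigma\in L}\Big\{|\sigma|-\operatorname{rk}\phi(G_\sigma)+c(\operatorname{lk}\sigma;M)\Big\}.\tag{3}$$

*For every ring $R$, formula (2) holds and $\operatorname{tcd}_RX_N=\operatorname{cd}_RX_N$.*

In particular, $\operatorname{cd}_RN=\operatorname{tcd}_RN$ is given by (2) for every normal subgroup $N$ with amenable quotient in a finitely generated right-angled Artin group. Formula (1) is the case of one particular map to $\mathbb Z$. Corollary 6 shows that the formula for $\operatorname{cd}_R$ in (1) holds over all rings and for all Salvetti complexes.

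For the ring structure, let $R$ be commutative and let $\Lambda=H^*(T_L;R)$ be the exterior face ring [LS]. Order $V$. An element of $\Lambda^n$ is a possibly infinite linear combination of the ordered monomials $x_\sigma=\prod_{v\in\sigma}x_v$ with $\sigma\in L$ and $|\sigma|=n$. Put

$$\beta=\sum_v x_v,\qquad \overline\Lambda=\Lambda/\beta\Lambda,\qquad I=\operatorname{Ann}(\beta)/\beta\Lambda\subseteq\overline\Lambda .$$

Multiplication by $\beta$ is the augmented simplicial coboundary of $L$, so the degree $n$ part of $I$ is $\widetilde H^{n-1}(L;R)$.

**Theorem C.** *Let $L$ be any simplicial complex with at least one vertex. As a graded $R$-algebra,*

$$H^*(\widetilde T_L;R)\cong\Big\{(a_i)\in\prod_{i\in\mathbb Z}\overline\Lambda\ :\ a_i-a_j\in I\text{ for all }i,j\Big\},$$

*with componentwise multiplication and with the deck group acting by shifts. This algebra is isomorphic to*

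$$\overline\Lambda\ \oplus\ \prod_{i\neq0}\widetilde H^{*-1}(L;R),$$

*where the second summand is annihilated by every class of positive degree.*

Products of graded modules are taken degreewise. The case $I=0$ is the ring computation of [LS].

### Method and credits

The upper bounds come from a standard filtration of a coset complex; compare [Be, DO, PP]. The main work is the lower bound. For this we use a Følner argument to carry the cohomology of a link into the cover, at the level of integral chains (Proposition 3).

The Følner argument is Tamari's proof of the Ore condition [T]. Rescaling a twisted chain complex into a simplicial one appears in [PS], following Aramova, Avramov and Herzog. Commuting central elements of parabolic subgroups are used in [DH, JS]. Lemma 4 adapts the $\ell^2$ arguments of [DL, DJL] to amenable quotients.

## 2. The upper bound

In Sections 2–6, $L$ is finite-dimensional. In both settings $X$ is a union of subcomplexes $X_\sigma$, for $\sigma\in L$, with these properties:

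* $X_\emptyset$ is the base vertex, and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$;
* $X_\sigma$ is aspherical of dimension $|\sigma|$, and $\pi_1X_\sigma$ maps isomorphically onto $G_\sigma$.

This is clear for $T_L$. For Salvetti complexes it follows from the theorems of Deligne [De] and van der Lek [vdL]; see [CD2].

Let $C$ be the chain complex of $G$-modules with

$$C_m=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_m}\mathbb Z[G/G_{\sigma_0}]\otimes[\sigma_0,\dots,\sigma_m]$$

and the alternating boundary. The zeroth face uses the projection $G/G_{\sigma_0}\to G/G_{\sigma_1}$.

Fix a free $\mathbb ZG$-resolution $F\to\mathbb Z$. For a subgroup $N\le G$, an $N$-module $M$, and a nonnegative complex $E$ of $\mathbb Z$-free $G$-modules, put

$$H^*_N(E;M)=H^*\operatorname{Hom}_N(F\otimes E,M).$$

Then

$$H^*(X_N;M)\cong H_N^*(C;M).\tag{4}$$

To see this, let $\widehat X_\sigma$ be the preimage of $X_\sigma$ in the universal cover $\widehat X$, and consider the double complex $\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_m}C_*(\widehat X_{\sigma_0})$. It maps equivariantly to both $C$ and $C_*(\widehat X)$. The first map is a quasi-isomorphism because the components of $\widehat X_\sigma$ are contractible and indexed by $G/G_\sigma$. The second is a quasi-isomorphism because, for each cell, the poset of those $\sigma$ with $\widehat X_\sigma$ containing that cell has a least element.

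The same argument applies to homology. It also applies to a subcomplex $L'\subseteq L$, with $\widehat X$ replaced by $\bigcup_{\sigma\in L'}\widehat X_\sigma$.

For a subposet $U\subseteq L$, let $B(U)$ be the complex whose basis in degree $m\ge0$ consists of the chains $\kappa=(\tau_1\subsetneq\dots\subsetneq\tau_m)$ in $U$, with

$$\partial\kappa=\sum_{i=1}^m(-1)^i(\kappa\setminus\tau_i).$$

Put $L_{>\sigma}=\{\tau\in L:\tau\supsetneq\sigma\}$ and $B_\sigma=B(L_{>\sigma})$. The order complex of $L_{>\sigma}$ is the barycentric subdivision of $\operatorname{lk}\sigma$, so

$$H^m(B_\sigma;M)\cong\widetilde H^{m-1}(\operatorname{lk}\sigma;M).$$

Let $C^{\ge k}\subseteq C$ be the subcomplex on which $|\sigma_0|\ge k$. This is a finite filtration, and

$$C^{\ge k}/C^{\ge k+1}\cong\bigoplus_{|\sigma|=k}\mathbb Z[G/G_\sigma]\otimes B_\sigma.\tag{5}$$

**Lemma 1.** *Let $N\le G$ be any subgroup. Suppose that integers $r(\sigma)\le|\sigma|$ satisfy $\operatorname{cd}(N\cap gG_\sigma g^{-1})\le r(\sigma)$ for all $g\in G$ and $\sigma\in L$. Assume one of the following.*

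1. *$M$ is an $RN$-module, and $n=\max_\sigma\{r(\sigma)+c_R(\operatorname{lk}\sigma)\}$.*
2. *We are in the toric setting, $M\ne0$ has trivial action, and $n=\max_\sigma\{r(\sigma)+c(\operatorname{lk}\sigma;M)\}$.*

*Then $H^j(X_N;M)=0$ for $j>n$. Moreover, $H^n(X_N;M)\to H^n_N(C^{\ge k};M)$ is surjective for every $k$.*

*Proof.* By Shapiro's lemma, $H_N^*(\mathbb Z[G/G_\sigma]\otimes B_\sigma;M)$ is a product of groups $H_J^*(B_\sigma;M)$, where $J=N\cap gG_\sigma g^{-1}$ acts trivially on $B_\sigma$. There is a first-quadrant spectral sequence

$$H^p\big(B_\sigma;H^q(J;M)\big)\Longrightarrow H_J^{p+q}(B_\sigma;M).$$

The group $H^q(J;M)$ vanishes for $q>r(\sigma)$. In case 1 it is an $R$-module. In case 2 it is a finite direct sum of copies of $M$, since $J$ is finitely generated free abelian. So all terms with $p+q>n$ vanish.

By (5), $H_N^j(C/C^{\ge k};M)=0$ for all $j>n$ and all $k$. Taking $k$ large gives the first assertion. The long exact sequence of the pair $(C,C^{\ge k})$ gives the second. ∎

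## 3. Detecting the cohomology of a link

**Lemma 2.** *Let $\Gamma$ be amenable. Let each of $p_1,\dots,p_s\in\mathbb Z\Gamma$ be a product of elements $1-\gamma$, with $\gamma\in\Gamma$ of infinite order. Then right multiplication by each $p_i$ is injective, and $\bigcap_i\mathbb Z\Gamma p_i$ contains an element whose coefficients have greatest common divisor $1$.*

*Proof.* Over any coefficient ring, $a(1-\gamma)=0$ implies that the finite support of $a$ is invariant under right multiplication by $\gamma$. Hence $a=0$. So right multiplication by $p_i$ is injective over every coefficient ring.

Let $\mathcal S$ be the union of $\{1\}$ and the supports of the $p_i$. Choose a finite set $\mathcal F\subseteq\Gamma$ with $|\mathcal F\mathcal S|<(1+1/s)|\mathcal F|$. Each subspace $\mathbb Q[\mathcal F]p_i$ has codimension less than $|\mathcal F|/s$ in $\mathbb Q[\mathcal F\mathcal S]$, so their intersection is nonzero. Clearing denominators gives

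$$0\ne u=a_1p_1=\dots=a_sp_s,\qquad a_i\in\mathbb Z\Gamma.$$

If a prime divides $u$, then it divides every $a_i$, by injectivity modulo that prime. We may therefore divide out all common factors of the coefficients of $u$. ∎

If $H\le G$ centralises $G_\sigma$, then $H$ acts on the right of $\mathbb Z[G/G_\sigma]$ by $gG_\sigma\cdot h=ghG_\sigma$. This commutes with the left action of $G$.

**Proposition 3.** *Let $N\le G$, $\sigma\in L$ and $r\ge0$ satisfy $\operatorname{cd}(N\cap gG_\sigma g^{-1})\le r$ for all $g\in G$. Let $U\subseteq L_{>\sigma}$. For each $\tau\in U$, let $z_\tau\in G_\tau$ centralise $G_\sigma$, and suppose that $z_\tau$ and $z_{\tau'}$ commute whenever $\tau\subseteq\tau'$. Suppose that $H=\langle z_\tau:\tau\in U\rangle$ has an amenable quotient $\Gamma$ such that:*

* *(a) the images of the $z_\tau$ in $\Gamma$ form a finite set of elements of infinite order;*
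* *(b) the right $H$-module $\Pi=H_r(N;\mathbb Z[G/G_\sigma])$ has a submodule isomorphic to $\mathbb Z\Gamma$ that is a direct summand of $\Pi$ as an abelian group.*

*If $M$ is an abelian group and the restriction $H^m(B_\sigma;M)\to H^m(B(U);M)$ is nonzero, then*

$$H_N^{m+r}(C^{\ge|\sigma|};M)\neq0.$$

*Proof.* **Step 1: a chain map to $C^{\ge|\sigma|}$.** For a chain $\kappa=(\tau_1\subsetneq\dots\subsetneq\tau_j)$ in $U$, put $p_\kappa=\prod_i(1-z_{\tau_i})$. The factors commute.

For a right $H$-module $Y$, let $E(Y)$ be the graded group $Y\otimes B(U)$ with the twisted differential

$$\partial(y\otimes\kappa)=\sum_{i=1}^j(-1)^i\,y(1-z_{\tau_i})\otimes(\kappa\setminus\tau_i).$$

There is a chain map to the ordinary tensor product, natural in $Y$:

$$\Theta_Y:E(Y)\to Y\otimes B_\sigma,\qquad y\otimes\kappa\mapsto yp_\kappa\otimes\kappa.$$

When $Y$ is a complex of right $H$-modules, we take total complexes.

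Put $\Omega=\mathbb Z[G/G_\sigma]$ and define

$$\Phi:E(\Omega)\to C^{\ge|\sigma|},\qquad y\otimes\kappa\mapsto yp_\kappa\otimes[\sigma,\tau_1,\dots,\tau_j].$$

This is a $G$-equivariant chain map. Indeed, the faces numbered $1,\dots,j$ of $\Phi(y\otimes\kappa)$ add up to $\Phi\partial(y\otimes\kappa)$. For $j\geq1$, the coefficient of the zeroth face is the image of $yp_\kappa$ in $\mathbb Z[G/G_{\tau_1}]$. This image is zero, because $yp_\kappa\in\Omega(1-z_{\tau_1})$ and $z_{\tau_1}\in G_{\tau_1}$.

The composite of $\Phi$ with the projection $C^{\ge|\sigma|}\to\Omega\otimes B_\sigma$ given by (5) is $\Theta_\Omega$.

Now let $Y=(F\otimes\Omega)_N$, a complex of $\mathbb Z$-free right $H$-modules. Applying $(F\otimes-)_N$ to this factorisation shows that

$$\Theta_Y^*:H^{m+r}(Y\otimes B_\sigma;M)\to H^{m+r}(E(Y);M)$$

factors through $H_N^{m+r}(C^{\ge|\sigma|};M)$. It is enough to prove that $\Theta_Y^*\neq0$.

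**Step 2: truncation.** By Shapiro's lemma, $H_*(Y)$ is a direct sum of the integral homologies of groups of cohomological dimension at most $r$. It therefore vanishes above degree $r$. Also $H_r(Y)=\Pi$ is free abelian, since each summand embeds in the coinvariants of a projective module.

Let $Y'$ be the quotient complex of $Y$ with

$$Y'_j=Y_j\ \ (j<r),\qquad Y'_r=Y_r/\partial Y_{r+1},\qquad Y'_j=0\ \ (j>r).$$

The sequence $0\to\Pi\to Y'_r\to\partial Y_r\to0$ splits over $\mathbb Z$, because $\partial Y_r$ is free abelian. So $Y'$ is $\mathbb Z$-free, and $\Pi$ is a direct summand of $Y'_r$ consisting of cycles.

The map $Y\to Y'$ is a quasi-isomorphism. Filtering by the length of $\kappa$ shows that $E(Y)\to E(Y')$ is one too. These are nonnegative complexes of free abelian groups, so this map induces an isomorphism on cohomology with coefficients in $M$. By naturality, it is enough to show that $\Theta_{Y'}^*\neq0$ in degree $m+r$.

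**Step 3: splitting.** By (a) and the finite-dimensionality of $L$, the $p_\kappa$ have only finitely many images in $\mathbb Z\Gamma$. Lemma 2 gives $u\in\mathbb Z\Gamma$ with coprime coefficients, and unique elements $u_\kappa\in\mathbb Z\Gamma$ with $u_\kappa p_\kappa=u$. By uniqueness,

$$u_\kappa(1-z_\tau)=u_{\kappa\setminus\tau}\qquad(\tau\in\kappa).$$

Using (b), regard $\mathbb Z\Gamma$ as a submodule of $\Pi\subseteq Y'_r$. Write $\mathbb Z[r]$ for $\mathbb Z$ placed in degree $r$. The last identity shows that

$$\iota:\mathbb Z[r]\otimes B(U)\to E(Y'),\qquad 1\otimes\kappa\mapsto u_\kappa\otimes\kappa$$

is a chain map.

Since $\mathbb Z\Gamma$ is a direct summand of the abelian group $Y'_r$, there is a homomorphism $\lambda:Y'_r\to\mathbb Z$ with $\lambda(u)=1$. As $Y'_{r+1}=0$, it defines a chain map $Y'\to\mathbb Z[r]$. The composite $(\lambda\otimes1)\,\Theta_{Y'}\,\iota$ is the inclusion

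$$\mathbb Z[r]\otimes B(U)\longrightarrow\mathbb Z[r]\otimes B_\sigma.$$

By hypothesis this is nonzero on $H^{m+r}(-;M)$. Hence so is $\Theta_{Y'}$. ∎

## 4. Proof of Theorem B

Put $r(\sigma)=|\sigma|-\operatorname{rk}\phi(G_\sigma)$. Since $N$ is normal, $N\cap gG_\sigma g^{-1}\cong\mathbb Z^{r(\sigma)}$ for all $g$. Let $n$ be the right side of (3). By Lemma 1, $H^j(X_N;M)=0$ for $j>n$.

Among the simplices attaining the maximum $n$, choose $\sigma$ with $|\sigma|$ as large as possible. Put $r=r(\sigma)$ and $m=c(\operatorname{lk}\sigma;M)$, and let

$$U=\{\tau\in L_{>\sigma}:\operatorname{rk}\phi(G_\tau)>\operatorname{rk}\phi(G_\sigma)\}.$$

For $\tau\in U$, choose a vertex $z_\tau\in\tau$ such that no nonzero power of $\phi(z_\tau)$ lies in $\phi(G_\sigma)$. These elements satisfy the commutation hypotheses of Proposition 3. Put

$$H=\langle z_\tau:\tau\in U\rangle,\qquad K=\{h\in H:\phi(h)\in\phi(G_\sigma)\}.$$

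Since $H$ centralises $G_\sigma$, the subgroup $K$ is normal in $H$. The group $\Gamma=H/K$ is a quotient of $\phi(H)$, so it is amenable. Condition (a) holds by the choice of the $z_\tau$ and the finiteness of $\phi(V)$.

*Condition (b).* The $N$-orbits in $G/G_\sigma$ are indexed by $\phi(G)/\phi(G_\sigma)$. Each contributes a summand $H_r(\mathbb Z^r;\mathbb Z)\cong\mathbb Z$ to $\Pi$. The group $H$ permutes these summands, and the stabiliser of the summand belonging to the base orbit is $K$.

Write an element $h\in K$ as $xg$, with $x\in N$ and $g\in G_\sigma$. Then $h$ acts on the base orbit $N/(N\cap G_\sigma)$ as right multiplication by $x$. So it acts on $H_r(N\cap G_\sigma;\mathbb Z)$ through conjugation by $x$. This action is trivial, since $x=hg^{-1}$ centralises the abelian group $G_\sigma$. Thus the $H$-translates of the base summand form a copy of $\mathbb Z\Gamma$ that is a direct summand of $\Pi$.

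*The restriction map.* Suppose that $\tau\in L_{>\sigma}\setminus U$. Then $r(\tau)=r+|\tau|-|\sigma|\ge r+1$. By the choice of $\sigma$,

$$r(\tau)+c(\operatorname{lk}\tau;M)<r+m.$$

Hence $c(\operatorname{lk}\tau;M)<m-1$, and so $H^{m-1}(B_\tau;M)=0$.

The set $U$ is closed upwards, so $B_\sigma/B(U)$ has as basis the nonempty chains whose least element $\tau$ is not in $U$. Filter this complex by $|\tau|$. The filtration is finite, and its quotients are direct sums of the complexes $B_\tau$ shifted up by one. Therefore $H^m(B_\sigma/B(U);M)=0$. It follows that the nonzero group $H^m(B_\sigma;M)$ injects into $H^m(B(U);M)$.

Proposition 3 now gives $H_N^n(C^{\ge|\sigma|};M)\ne0$, and Lemma 1 gives $H^n(X_N;M)\ne0$. This proves (3).

Taking the maximum over $R$-modules $M$ shows that $\operatorname{tcd}_RX_N$ equals the right side of (2). Case 1 of Lemma 1 bounds $\operatorname{cd}_RX_N$ above by the same number. Since $\operatorname{tcd}_R\le\operatorname{cd}_R$, Theorem B follows. ∎

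## 5. Proof of Theorem A

### 5.1. Standard facts

For $\sigma\in L$, let $\delta_\sigma\in G_\sigma$ be the square of the positive lift of the longest element of $W_\sigma$. Let $P=\ker(G\to W)$ and $P_\sigma=P\cap G_\sigma$. We use the following facts.

**(F1)** [BS, De] If $\sigma$ has irreducible components $\sigma_1,\dots,\sigma_k$, then $G_\sigma=\prod_iG_{\sigma_i}$ and $\delta_\sigma=\prod_i\delta_{\sigma_i}$. The centre $Z(G_\sigma)$ is free abelian of rank $k$, and the $\delta_{\sigma_i}$ generate a subgroup of finite index in it.

**(F2)** Let $\mathcal T$ be the set of reflections of $W$, with $W$ acting by conjugation, and put $\mathcal T_\sigma=\mathcal T\cap W_\sigma$. There is a homomorphism $G\to\mathbb Z[\mathcal T]\rtimes W$ given by $s\mapsto(s,s)$; this construction goes back to Tits. Indeed, a reduced word for $w$ maps to the pair consisting of the sum of the inversions of $w$ and $w$ itself, so the braid relations hold. The restriction $\nu:P\to\mathbb Z[\mathcal T]$ satisfies

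$$\nu(gxg^{-1})=g\cdot\nu(x),\qquad \nu(\delta_\sigma)=2\sum_{t\in\mathcal T_\sigma}t.$$

**(F3)** [De, OT] If $\sigma$ is irreducible and $d=|\sigma|\geq1$, then $P_\sigma=\langle\delta_\sigma\rangle\times\overline P_\sigma$. Here $\overline P_\sigma$ is the fundamental group of the projectivised complement of the complexified reflection arrangement. It has a finite classifying space of dimension $d-1$, and

$$\chi(\overline P_\sigma)=\prod_{i=2}^d(1-e_i)\ne0,$$

where $1=e_1<e_2\le\dots\le e_d$ are the exponents of $W_\sigma$.

**(F4)** [Lü, Theorems 6.7 and 6.37] Let $\Gamma$ be amenable, with von Neumann algebra $\mathcal N\Gamma$. The function

$$\dim Y=\dim_{\mathcal N\Gamma}(\mathcal N\Gamma\otimes_{\mathbb C\Gamma}Y)$$

on $\mathbb C\Gamma$-modules is additive on short exact sequences and arbitrary direct sums, and $\dim\mathbb C\Gamma=1$. In particular, $\mathbb C\Gamma/\mathbb C\Gamma(1-\gamma)$ has dimension zero when $\gamma$ has infinite order.

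### 5.2. Spherical parabolic subgroups

Let $N=\ker\phi$ be as in Theorem A.

**Lemma 4.** *Let $\sigma\in L$ be irreducible with $d=|\sigma|\ge1$, and put $K_\sigma=N\cap[P_\sigma,P_\sigma]$. Then $K_\sigma\le\overline P_\sigma$ and $H_{d-1}(K_\sigma;\mathbb C)\ne0$.*

*Proof.* We may assume that $S=\sigma$, and we drop the subscript $\sigma$. By (F3), $[P,P]\le\overline P$. Put

$$\Gamma=\overline P/K=P/(\langle\delta\rangle\times K).$$

This group is amenable, because $P/K$ embeds in $Q\times P^{\mathrm{ab}}$. Regard $\mathbb C\Gamma$ as a right $P$-module, so that homology with these coefficients consists of left $\mathbb C\Gamma$-modules.

Let $\emptyset\ne\tau\subsetneq S$ and $g\in G$, and put $J=P\cap gG_\tau g^{-1}$. We first show that

$$\dim H_j(J;\mathbb C\Gamma)=0\quad\text{for all }j.\tag{6}$$

The element $z=g\delta_\tau g^{-1}$ is central in $J$. By (F2), the support of $\nu(z)$ is a nonempty proper subset of $\mathcal T$, whereas $\nu(\langle\delta\rangle\times K)$ consists of constant vectors. So the image $\bar z$ of $z$ in $\Gamma$ has infinite order. If $\bar J$ is the image of $J$ in $\Gamma$, then

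$$H_j(J;\mathbb C\Gamma)=\mathbb C\Gamma\otimes_{\mathbb C\bar J}H_j(J;\mathbb C\bar J).$$

Since $z$ is central in $J$, the element $\bar z$ acts trivially on $H_j(J;\mathbb C\bar J)$. Thus $H_j(J;\mathbb C\Gamma)$ is a quotient of a direct sum of copies of $\mathbb C\Gamma/\mathbb C\Gamma(1-\bar z)$. This proves (6).

Let $L'$ be the complex of proper subsets of $S$, and let $C'$ be the complex built from $L'$ as in Section 2. The union of the $\widehat X_\tau$ for $\tau\in L'$ is the $(d-1)$-skeleton of the contractible complex $\widehat X$. Hence

$$H_j(P;\mathbb C\Gamma)\cong H_j^P(C';\mathbb C\Gamma)\qquad(j\le d-2).$$

Apply the filtration (5) to $C'$. By Shapiro's lemma and (6), the summands with $\tau\ne\emptyset$ have equivariant homology of dimension zero. The summand with $\tau=\emptyset$ is $\mathbb ZG\otimes B(L'_{>\emptyset})$. Its equivariant homology is concentrated in degree $d-1$, because $L'$ is a $(d-2)$-sphere. Therefore $\dim H_j(P;\mathbb C\Gamma)=0$ for $j\le d-2$.

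The group $\overline P$ is a retract of $P$, compatibly with the maps to $\Gamma$. So the same vanishing holds for $\overline P$. By (F3) and additivity of dimension,

$$(-1)^{d-1}\dim H_{d-1}(\overline P;\mathbb C\Gamma)=\chi(\overline P)\neq0.$$

Finally, $H_{d-1}(\overline P;\mathbb C\Gamma)=H_{d-1}(K;\mathbb C)$ by Shapiro's lemma. ∎

Put $r(\sigma)=|\sigma|-\operatorname{rk}\phi(Z(G_\sigma))$.

**Lemma 5.** *For each $\sigma\in L$ we have $\operatorname{cd}(N\cap G_\sigma)\le r(\sigma)$. There is a subgroup $J_\sigma\le N\cap G_\sigma$ such that $H_{r(\sigma)}(J_\sigma;\mathbb Z)$ is a nonzero free abelian group.*

*Proof.* Let $\sigma_1,\dots,\sigma_k$ be the irreducible components of $\sigma$, and let $Z=\langle\delta_{\sigma_1},\dots,\delta_{\sigma_k}\rangle$. Then

$$P_\sigma=Z\times\prod_i\overline P_{\sigma_i},\qquad \operatorname{rk}(N\cap Z)=k-\operatorname{rk}\phi(Z(G_\sigma)).$$

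The quotient $(N\cap P_\sigma)/(N\cap Z)$ embeds in $\prod_i\overline P_{\sigma_i}$, which has cohomological dimension at most $|\sigma|-k$. Hence $\operatorname{cd}(N\cap P_\sigma)\le r(\sigma)$. The group $N\cap G_\sigma$ has finite cohomological dimension and contains $N\cap P_\sigma$ with finite index, so the two have the same dimension [Br, VIII.2.4].

Take $J_\sigma=(N\cap Z)\times\prod_iK_{\sigma_i}$. Lemma 4 and the Künneth formula give $H_{r(\sigma)}(J_\sigma;\mathbb C)\ne0$. So $H_{r(\sigma)}(J_\sigma;\mathbb Z)\neq0$, and this group is free abelian because $\operatorname{cd}J_\sigma\le r(\sigma)$. ∎

### 5.3. Completion of the proof

Let $n$ be the right side of (2). Since $N$ is normal, Lemmas 1 and 5 give $\operatorname{cd}_RX_N\le n$.

Choose $\sigma$ attaining the maximum, and put $r=r(\sigma)$ and $m=n-r$. Choose an $R$-module $M$ with $H^m(B_\sigma;M)\ne0$. Let $U=L_{>\sigma}$, and put

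$$z_\tau=\delta_\tau\delta_\sigma^{-1}\in G_\tau\quad(\tau\in U),\qquad H=\langle z_\tau:\tau\in U\rangle\le P.$$

Each $z_\tau$ centralises $G_\sigma$. If $\tau\subseteq\tau'$, then $\delta_\sigma,\delta_\tau,\delta_{\tau'}$ commute pairwise, so $z_\tau$ and $z_{\tau'}$ commute.

We claim that $H\cap G_\sigma=1$. By (F2), every element of $\nu(H)$ has zero coefficients on $\mathcal T_\sigma$. An element $h\in H\cap G_\sigma$ is central in $G_\sigma$, so some positive power of $h$ equals $\prod_i\delta_{\sigma_i}^{a_i}$. Applying $\nu$ shows that all $a_i$ vanish. Since $Z(G_\sigma)$ is torsion-free, $h=1$.

Let $\ell:G\to\mathbb Z$ send each standard generator to $1$. Put

$$K=H\cap N\cap\ker\ell,\qquad \Gamma=H/K,\qquad N'=J_\sigma\times K\le N.$$

We apply Proposition 3 to $N'$. Its dimension hypothesis holds because $N'\le N$. The group $\Gamma$ embeds in $Q\times\mathbb Z$, so it is amenable. Condition (a) holds because $L$ is finite and

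$$\ell(z_\tau)=2(|\mathcal T_\tau|-|\mathcal T_\sigma|)>0.$$

For (b), note that the subset $HG_\sigma/G_\sigma$ of $G/G_\sigma$ and its complement are invariant under the left action of $N'$ and the right action of $H$. By the claim, this subset is a copy of $H$. On it, $J_\sigma$ acts trivially and $K$ acts by left multiplication. Hence the right $H$-module $H_r(N';\mathbb Z[G/G_\sigma])$ has the direct summand

$$H_r(J_\sigma\times K;\mathbb ZH)\cong H_r(J_\sigma;\mathbb Z)\otimes\mathbb Z\Gamma.$$

By Lemma 5 this is a nonzero free $\mathbb Z\Gamma$-module, which proves (b).

The restriction map in Proposition 3 is the identity, so $H^n_{N'}(C^{\ge|\sigma|};M)\neq0$. Lemma 1 applies to $N'$ with the same function $r$ and the same $n$, and gives $H^n(X_{N'};M)\ne0$. By Shapiro's lemma,

$$H^n\big(X_N;\operatorname{Coind}_{N'}^NM\big)\neq0.$$

The coefficient module is an $RN$-module, so $\operatorname{cd}_RX_N\ge n$. ∎

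## 6. Consequences

**Corollary 6.** *In either setting, suppose that $L$ has a vertex, and let $N$ be the kernel of the map $G\to\mathbb Z$ sending every standard generator to $1$. For every ring $R$,*

$$\operatorname{cd}_RX_N=\max\{\dim L,\ c_R(L)\}.$$

*Proof.* The empty simplex contributes $c_R(L)$ to (2). A nonempty simplex contributes $|\sigma|-1+c_R(\operatorname{lk}\sigma)$. This is at most $\dim L$, with equality for a simplex of top dimension. ∎

**Corollary 7.** *Let $G$ be a finitely generated Artin group satisfying the $K(\pi,1)$ conjecture, and let $k(\sigma)$ be the number of irreducible components of $\sigma$. The least value of $\operatorname{cd}_RN$ over normal subgroups $N$ with amenable quotient is*

$$\max_{\sigma\in L}\{|\sigma|-k(\sigma)+c_R(\operatorname{lk}\sigma)\}.$$

*It is attained with $G/N$ virtually abelian. If $G$ is right-angled or spherical, it is attained by every normal subgroup $N\le[G,G]$ with amenable quotient. This includes all proper terms of the derived and lower central series.*

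*Proof.* We always have $\operatorname{rk}\phi(Z(G_\sigma))\le k(\sigma)$, which gives the lower bound.

The group $W$ is finitely generated and linear, hence residually finite. Choose a finite quotient $\overline W$ in which every $W_\sigma$, $\sigma\in L$, embeds. Let $\overline{\mathcal T}$ be the image of $\mathcal T$. By (F2) we obtain a homomorphism from $G$ to the virtually abelian group $\mathbb Z[\overline{\mathcal T}]\rtimes\overline W$. For each $\sigma$, the images of the $\delta_{\sigma_i}$ are nonzero vectors with disjoint supports. So $Z(G_\sigma)$ has image of rank $k(\sigma)$, and the bound is attained.

In the right-angled and spherical cases it remains to consider $N\le[G,G]$. In the right-angled case, every $G_\sigma$ embeds in $G^{\mathrm{ab}}$. In the spherical case, only $\sigma=S$ contributes to (2), since all other links are contractible, and $Z(G)$ embeds in $G^{\mathrm{ab}}$. ∎

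**Two limits to further generalisation.** Amenability cannot be omitted. The kernel of a projection $F_2\times F_2\to F_2$ has dimension $1$, but $L$ is a $4$-cycle, so the empty simplex contributes $2$ to (2).

The equality $\operatorname{tcd}=\operatorname{cd}$ of Theorem B does not extend to all Artin groups. The three-strand braid group has cohomological dimension $2$ and the integral homology of a circle.

## 7. Proof of Theorem C

Here $L$ may have any dimension. The cells of $\widetilde T_L$ are cubes $(i,\sigma)$, where $\sigma\in L$ and $i\in\mathbb Z$ is the height of the lowest vertex. The two faces of $(i,\sigma)$ in the direction $v\in\sigma$ are $(i,\sigma\setminus v)$ and $(i+1,\sigma\setminus v)$. So a cellular $p$-cochain is a sequence $f=(f_i)_{i\in\mathbb Z}$ in $\Lambda^p$, and

$$(df)_i=\beta(f_{i+1}-f_i).$$

The standard cubical diagonal approximation is the product of the maps $e\mapsto0\otimes e+e\otimes1$ on the unit interval $e$. It sends

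$$(i,\sigma)\longmapsto\sum_{\sigma=\alpha\sqcup\gamma}\varepsilon(\alpha,\gamma)\,(i,\alpha)\otimes(i+|\alpha|,\gamma),$$

where $\varepsilon$ is the shuffle sign. Thus, for $f$ of degree $p$,

$$(f\smile g)_i=f_i\,g_{i+p}.\tag{7}$$

The cocycles are the sequences with $f_i-f_j\in\operatorname{Ann}(\beta)$ for all $i,j$. Every sequence is the difference sequence of another, so the coboundaries are exactly the sequences with all entries in $\beta\Lambda$. This gives the first isomorphism of Theorem C additively, together with the action of the deck group.

To identify the product, we prove that

$$\Lambda^{>0}\cdot\operatorname{Ann}(\beta)\subseteq\beta\Lambda.\tag{8}$$

For a vertex $v$, let $\theta_v:\Lambda\to\Lambda$ keep the monomials containing $x_v$ and delete the others. Since nonzero monomials are squarefree, $\theta_v$ is a derivation of degree zero, and $\theta_v\beta=x_v$. If $\beta b=0$, applying $\theta_v$ gives

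$$x_vb=-\beta\,\theta_v(b).$$

Let $a\in\Lambda^p$ with $p>0$, and let $b\in\operatorname{Ann}(\beta)$. Grouping monomials by their least vertex, write $a=\sum_vx_va_v$. Each $a_vb$ lies in $\operatorname{Ann}(\beta)$, so

$$ab=\sum_vx_v(a_vb)=-\beta\sum_v\theta_v(a_vb).$$

These sums make sense for infinite $V$, because only the vertices $v\in\sigma$ contribute to the coefficient of $x_\sigma$. This proves (8).

If $g$ is a cocycle, then $g_{i+p}-g_i\in\operatorname{Ann}(\beta)$. By (8), $f_ig_{i+p}\equiv f_ig_i$ modulo $\beta\Lambda$ when $p>0$, and this is trivially true when $p=0$. So (7) induces componentwise multiplication on cohomology.

Finally, $(a_i)\mapsto\big(a_0,(a_i-a_0)_{i\ne0}\big)$ identifies the algebra with $\overline\Lambda\oplus\prod_{i\neq0}I$. By (8), the second summand is annihilated by every class of positive degree. ∎
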